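\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dB}{d_{\mathrm B}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title{Time Horizons of State Evolution for\\ Graph-based Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerbelot and Berthier proved that approximate message passing (AMP) iterations indexed by a graph obey state evolution (SE) equations, for a fixed number of steps and in the limit of infinite dimension $N$. We ask how accurate these equations are at finite $N$, and for how long they hold. For non-separable $L$-Lipschitz non-linearities, we prove a dimension-free error bound that needs no non-degeneracy of the SE covariance. With a plug-in Onsager coefficient, SE holds for $o(N)$ steps if $L<1$. If $L>1$, it holds for $\log N/(2\log L)-O(\log\log N)$ steps, which is optimal up to the second term. For smooth, separable, time-independent non-linearities, we show that the logarithmic barrier disappears when the variances converge to a stable fixed point. SE then holds for order $N/\log N$ steps under the Almeida--Thouless condition and, under mild further hypotheses, for polynomially many steps on and beyond the Almeida--Thouless line.
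\end{abstract}

\tableofcontents

\section{Introduction}

The iterates of an AMP algorithm driven by a large Gaussian matrix behave like a Gaussian process, whose covariance is given by a deterministic recursion called state evolution \cite{Bol,BM}. Gerbelot and Berthier \cite{GB} observed that symmetric, asymmetric and multi-layer AMP iterations are all indexed by oriented graphs, and proved SE for the whole family. Their theorem is asymptotic, and they list finite-size rates among its open extensions. In practice, an algorithm is run at a given dimension for a number of steps that grows with that dimension. Rush and Venkataramanan \cite{RV} asked how large this number can be.

\paragraph{Contributions.}
Our first contribution, Theorem~\ref{thm:main}, is a finite-size SE theorem for every graph. The iterates have norm of order $\sqrt N$, while the error is bounded independently of $N$ and of the small eigenvalues of the SE covariance, which may vanish. For a plug-in Onsager coefficient, the error after $T$ steps grows like $L^T$ up to polynomial factors, and the base $L$ cannot be lowered. The underlying result on matrix-valued iterates allows $q=o(N)$ columns, which is the whole possible range.

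Our second contribution, Theorem~\ref{thm:long}, concerns smooth separable non-linearities that do not change with time. It replaces the Lipschitz constant by the stability of the variance recursion. The iteration itself need not converge: the theorem applies beyond the Almeida--Thouless (AT) line, where successive iterates stay far apart.

We also show that some regularity of the Onsager coefficient is necessary. With the raw empirical divergence and merely Lipschitz non-linearities, SE can fail at the fourth step (Proposition~\ref{prop:div}).

\paragraph{Related work.}
Asymptotic SE was extended to matrix-valued iterates in \cite{JM} and to non-separable functions in \cite{BMN}. For separable functions, finite-size results reach about $\log N/\log\log N$ steps \cite{RV,BHX}. Finite-sample guarantees for a wider class of updates appear in \cite{CCPV}.

The closest result to Theorem~\ref{thm:main} is due to Reeves \cite{Ree}. He treats more general, full-memory recursions and obtains a dimension-free bound, together with a lower bound. His upper bound contains a factor $(1+4L)^{T-1}$ or larger, requires the $T\times T$ covariance to be invertible, and grows polynomially with its condition number. That number deteriorates quickly when the algorithm converges, an obstacle also discussed in \cite{BHX}. For AMP, we remove this dependence and find the exact exponential rate.

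Polynomial horizons are known for particular problems. They include spiked models and regression, in the work of Li, Wei and Fan \cite{LW22,LFW,LW24}, and debiased power iteration \cite{JP}. See also \cite{CSX,Lan} for recent non-asymptotic analyses of phase retrieval and Langevin algorithms. Li and Wei \cite{LW22} give a general recipe whose residuals are controlled by a one-step recursion. We know of no earlier polynomial horizon for general graphs, or beyond the AT line.

We borrow the reduction to a symmetric iteration from \cite{GB}. Lemma~\ref{lem:dec}, a form of Bolthausen's conditioning, is the decomposition of \cite{LW22} written with the exact identity of \cite{Ree}. The use of uniform bounds over its adaptive coefficients also comes from \cite{LW22}. The ingredients we add are a concentration inequality that is uniform over rotations, a comparison of Gram matrices in Bures distance, and a multi-step analysis of the linearized residual.

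\paragraph{Outline of the paper.}
Section~\ref{sec:graph} recalls the iterations. Section~\ref{sec:se} states the results and reduces Theorem~\ref{thm:main} to the symmetric case. Section~\ref{sec:ex} gives lower bounds and an application, and Section~\ref{sec:persp} lists what remains open. The main proofs are in the appendices.

\paragraph{Notations.}
The norm $\|\cdot\|$ is Euclidean or Frobenius, $\|\cdot\|_\op$ is the operator norm, $\spr$ is the spectral radius and $K^+$ is the pseudo-inverse. Inequalities between vectors are entrywise. A $\mathrm{GOE}(N)$ matrix is symmetric, with independent centered Gaussian entries of variance $1/N$ above the diagonal and $2/N$ on it. We write $Z\sim\mathcal N(0,K\otimes I_N)$ when $Z$ has $N$ independent rows of law $\mathcal N(0,K)$.

\section{Graph-based AMP iterations}\label{sec:graph}

We use the framework of \cite{GB}. Let $(V,E)$ be a finite directed graph, possibly with loops, which contains the reversal $\bar e=(w,v)$ of each of its edges $e=(v,w)$. We write $e'\to e$ if $e'$ ends where $e$ starts. Each vertex has a dimension $n_v$, and we set
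\[
q=|E|,\qquad N=\sum_{(v,w)\in E}n_w .
\]
The edge $e=(v,w)$ carries a matrix $A_e\in\R^{n_w\times n_v}$, with $A_{\bar e}=A_e^\top$. Apart from this constraint, all entries are independent centered Gaussians of variance $1/N$, except that diagonal entries of loops have variance $2/N$.

\paragraph{Iteration.}
Start from $m_e^{-1}=0$ and deterministic vectors $m_e^0\in\R^{n_v}$, and set
\begin{equation}\label{eq:amp}
x_e^{t+1}=A_em_e^t-b_e^t\,m_{\bar e}^{t-1}\quad(t\ge0),\qquad
m_e^t=f_e^t\big((x_{e'}^t)_{e'\to e}\big)\quad(t\ge1).
\end{equation}
We collect the variables in $x^t=(x_e^t)_e\in\R^N$ and the non-linearities in $f^t:\R^N\to\R^N$. We regard $f^0$ as the constant map equal to $m^0$, and put $x^0=0$.

\paragraph{Onsager coefficients.}
The choice made in \cite{GB} is the empirical divergence
\begin{equation}\label{eq:emp}
b_e^t=\frac1N\Tr\frac{\partial f_e^t}{\partial x_{\bar e}}(x^t).
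\end{equation}
Its Gaussian average can be written without derivatives. For $\kappa\in[0,\infty)^E$ and independent $Z_e\sim\mathcal N(0,\kappa_eI)$, let
\[
\bar b_e^t(\kappa)=\frac{\E\langle Z_{\bar e},f_e^t(Z)\rangle}{N\kappa_{\bar e}},
\]
with the value $0$ if $\kappa_{\bar e}=0$.

\section{State evolution at finite size}\label{sec:se}

\subsection{Main theorems}

\begin{definition}[state evolution]
Let $Z^0=0$. The processes $(Z_e^t)_{t\ge1}$, $e\in E$, are independent, centered and Gaussian, with $\E[Z_e^s(Z_e^t)^\top]=\kappa_e^{s,t}I$, where
\[
\kappa_e^{s+1,t+1}=\frac1N\,\E\langle f_e^s(Z^s),f_e^t(Z^t)\rangle,\qquad s,t\ge0 .
\]
We abbreviate $\kappa^t=\kappa^{t,t}$. No limit in $N$ is taken.
\end{definition}

\paragraph{Assumptions.}
Fix a horizon $T$. Assume that each $f^t$ is $L$-Lipschitz, and let $\sigma>0$ satisfy $\kappa_e^t\le\sigma^2$ for all $e$ and $t\le T$. The Onsager coefficients follow one of two rules.
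\begin{itemize}
\item[\bf(O1)] \emph{Lipschitz estimator.} We have $b^t=B^t(x^t)$, where $B^t:\R^N\to[-L,L]^E$ is $(L'/\sqrt N)$-Lipschitz and
\[
\sum_e\kappa_{\bar e}^t\big(\E B_e^t(Z^t)-\bar b_e^t(\kappa^t)\big)^2\le\sigma^2q^2/N .
\]
\item[\bf(O2)] \emph{Plug-in rule.} We have $b^t=\bar b^t(\hat\kappa^t)$, where $\hat\kappa_e^t=\|m_e^{t-1}\|^2/N$.
\end{itemize}
Rule (O1) contains the deterministic choice $b^t=\bar b^t(\kappa^t)$, with $L'=0$. By Stein's lemma it also contains \eqref{eq:emp} whenever $f^t$ is $C^1$ and \eqref{eq:emp} is Lipschitz in $x^t$. This is the case for separable functions with bounded second derivatives.

\begin{theorem}\label{thm:main}
Let $u\ge0$, and assume that $r=Tq+u\le N/9$. Set
\[
\ell=L\big(1+7\sqrt{r/N}\big),\qquad
\lambda=\begin{cases}(1+\sqrt2)\,\ell+\sigma L'&\text{under (O1)},\\ \ell&\text{under (O2)},\end{cases}
\qquad \Lambda=\sum_{j=0}^{T-1}(j+1)\lambda^j .
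\]
There is a constant $C$, depending only on $L$ and, under (O1), on $\sigma L'$, with the following property. Under (O2), assume also that $C\Lambda\sqrt{qr}\le\sqrt N$. Then, for every $I\subset\{1,\dots,T\}$ and every $1$-Lipschitz function $\Phi$, with probability at least $1-Ce^{-u}$,
\begin{equation}\label{eq:main}
\big|\Phi\big((x^t)_{t\in I}\big)-\E\,\Phi\big((Z^t)_{t\in I}\big)\big|\le C\,|I|\,\sigma\Lambda\sqrt{qr}.
\end{equation}
\end{theorem}

The natural scale of $\Phi$ is $\sigma\sqrt N$. Suppose that $q$, $|I|$, $L$ and $\sigma L'$ are fixed. Under (O1), the relative error vanishes for $T\le c\log N$, with $c>0$ small enough. Under (O2), it vanishes in the ranges
\begin{equation}\label{eq:ranges}
T=o(N)\ \ (L<1),\qquad T=o(N^{1/5})\ \ (L=1),\qquad T\le\frac{\log N-6\log\log N}{2\log L}\ \ (L>1).
\end{equation}

\paragraph{Assumptions for long times.}
For the second theorem, fix the graph and the ratios $n_v/N>0$. Write $\delta_e=n_v/N$ for $e=(v,w)$.
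\begin{itemize}
\item[\bf(S1)] For $t\ge1$, $f_e^t$ applies to each coordinate a fixed $C^3$ function $\varphi_e$ of the variables indexed by $e'\to e$. Its derivatives of orders $1$, $2$ and $3$ are bounded. The Onsager coefficient is \eqref{eq:emp}.
\item[\bf(S2)] The entries of $m^0$ are bounded uniformly in $N$, and $\kappa^1$ does not depend on $N$.
\item[\bf(S3)] Let $\cV_e(\kappa)=\delta_e\E\varphi_e(Z)^2$, with independent scalars $Z_{e'}\sim\mathcal N(0,\kappa_{e'})$, so that $\kappa^{t+1}=\cV(\kappa^t)$. The sequence $\kappa^t$ converges to a point $\kappa^*\in(0,\infty)^E$, and $\spr D\cV(\kappa^*)<1$.
\end{itemize}
At the variances $\kappa^*$, define
\[
W_{ee'}=\delta_e\,\E\big(\partial_{e'}\varphi_e(Z)\big)^2,\qquad \chi=\spr W .
\]
The AT condition is $\chi<1$. One further assumption is used only when it fails.
\begin{itemize}
\item[\bf(S4)] If $\chi\ge1$, then $W$ is irreducible. If $\chi>1$, the empirical variance of the entries of each $m_e^0$ is bounded below, uniformly in $N$.
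\end{itemize}

\begin{theorem}\label{thm:long}
Assume (S1)--(S4). Fix $k\geq1$, a vertex $v$, and a $C^2$ function $\psi:\R^{k\deg v}\to\R$ with bounded second derivatives. There are constants $c,C>0$ such that the following holds for large $N$. Let $T$ and $\Delta$ be as in the table.
\[
\begin{array}{c|c|c}
 &\text{horizon}&\Delta\\\hline
\chi<1&T\le cN/\log N&\sqrt{T\log N/N}\\
\chi>1&T\le c(N/\log N)^{1/4}&T\sqrt{\log N/N}\\
\chi=1&T\le N^{1/10}&T^3\sqrt{\log N/N}
\end{array}
\]
With probability at least $1-CN^{-10}$, simultaneously for all $t_1,\dots,t_k\in\{1,\dots,T\}$,
\[
\Big|\frac1{n_v}\sum_{i=1}^{n_v}\psi\big((x_{e,i}^{t_j})_{e,j}\big)-\E\,\psi\big((Z_{e,1}^{t_j})_{e,j}\big)\Big|\le C\Delta ,
\]
where $e$ ranges over the edges ending at $v$.
\end{theorem}

Theorem~\ref{thm:long} is proved in Appendix~\ref{app:long}.

\subsection{Reduction to the matrix-valued symmetric case}\label{sec:red}

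Let $A\sim\mathrm{GOE}(N)$, and consider the iteration on $N\times q$ matrices
\begin{equation}\label{eq:sym}
X^{t+1}=AM^t-M^{t-1}(b^t)^\top,\qquad M^t=f^t(X^t).
\end{equation}
Here $M^{-1}=0$, $X^0=0$ and $f^0$ is constant. The SE process has $Z^0=0$ and $q\times q$ covariance blocks $\kappa^{s+1,t+1}=N^{-1}\E f^s(Z^s)^\top f^t(Z^t)$. For $Z\sim\mathcal N(0,K\otimes I_N)$, set
\[
\bar b^t(K)^\top=N^{-1}K^+\,\E\,Z^\top f^t(Z).
\]
If $f^t$ is $L$-Lipschitz, Gaussian integration by parts gives $\|\bar b^t(K)\|_\op\le L$. The two rules become the following.
\begin{itemize}
\item[\bf(O1)] $b^t=B^t(X^t)$, where $B^t$ is $(L'/\sqrt N)$-Lipschitz, $\|B^t\|_\op\le L$, and
\[
\big\|(\kappa^t)^{1/2}\big(\E B^t(Z^t)-\bar b^t(\kappa^t)\big)^\top\big\|\le\sigma q/\sqrt N .
\]
\item[\bf(O2)] $b^t=\bar b^t\big((M^{t-1})^\top M^{t-1}/N\big)$.
\end{itemize}

\begin{theorem}\label{thm:sym}
Assume that each $f^t$ is $L$-Lipschitz and that $\|\kappa^t\|_\op\le\sigma^2$ for $t\le T$. Then the statement of Theorem~\ref{thm:main} holds for the iteration \eqref{eq:sym}.
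\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:sym}]
We use the embedding of \cite[Lemma 1]{GB}. Split the $N$ rows into blocks indexed by $E$, the block $e=(v,w)$ having size $n_w$. Index the $q$ columns by $E$. Place $A_e$ in block $(e,\bar e)$ of $A$, and complete $A$ to a GOE matrix with independent entries.

The embedded non-linearity reads $x_e$ in position $(e,e)$, writes $f_e^t(x)$ in position $(\bar e,e)$, and is zero elsewhere. It is $L$-Lipschitz. The embedded matrix $b^t$ has entry $b_e^t$ in position $(e,\bar e)$ and zeros elsewhere. Position $(e,e)$ of \eqref{eq:sym} is then \eqref{eq:amp}.

Distinct columns of the non-linearity have disjoint supports. Hence all the matrices $\kappa^{s,t}$ and $(M^t)^\top M^t$ are diagonal. For diagonal $K$, the entries of $Z$ outside the positions $(e,e)$ are independent of $f^t(Z)$, so $\bar b^t(K)$ is the embedding of $(\bar b_e^t)_e$. The SE processes and the Onsager rules of the two iterations therefore correspond.
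\end{proof}

\subsection{Extensions}

\paragraph{Coupling.}
Let $\Delta$ be the right-hand side of \eqref{eq:main}, with $C\ge2$. Let $\mathcal B$ be a closed set that contains $(x^t)_{t\in I}$ with probability larger than $Ce^{-u}$. Taking for $\Phi$ the distance to $\mathcal B$ gives $\E\Phi((Z^t)_{t\in I})\le\Delta$. By Gaussian concentration, $(Z^t)_{t\in I}$ then lies within $2\Delta$ of $\mathcal B$ with probability at least $1-e^{-u}$. This is the criterion of Strassen's theorem \cite{Str}. So there is a coupling under which the two trajectories, restricted to $I$, are within distance $2\Delta$ with probability at least $1-Ce^{-u}$.

\paragraph{Pseudo-Lipschitz functions.}
As in \cite{GB}, call a family of maps $g:\R^n\to\R^m$ uniformly pseudo-Lipschitz if, for fixed $K$ and $k$,
\[
\frac{\|g(x)-g(y)\|}{\sqrt m}\le K\Big(1+\frac{\|x\|+\|y\|}{\sqrt n}\Big)^{k-1}\frac{\|x-y\|}{\sqrt n}.
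\]
In their setting we obtain the optimal rate, and no limit needs to exist.

\begin{corollary}\label{cor}
Fix the graph and $T$. Let the $f^t$ and $\Phi$ be uniformly pseudo-Lipschitz, with $\|f^t(0)\|=O(\sqrt N)$. Take either $b^t=\bar b^t(\kappa^t)$ or the coefficient \eqref{eq:emp}. In the second case, assume that $f^t$ is $C^1$ and that \eqref{eq:emp} is uniformly pseudo-Lipschitz. Then
\[
\Phi(x^1,\dots,x^T)-\E\Phi(Z^1,\dots,Z^T)=O_{\mathbb P}(N^{-1/2}).
\]
\end{corollary}

\section{Lower bounds and an application}\label{sec:ex}

\subsection{The time horizon is optimal}

\begin{proposition}\label{prop:time}
For each $L>1$ there are $L$-Lipschitz, time-independent non-linearities on the one-loop graph such that $\kappa^t=1$ for all $t\geq1$, rule (O2) coincides with the deterministic rule, and the following holds. If $T-\log N/(2\log L)\to\infty$, then with probability tending to one
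\[
\max_{1\le t\le T}\big|\|x^t\|/\sqrt N-1\big|>1/(2L).
\]
\end{proposition}

\begin{proof}
Take $m^0=\one$ and $f(x)=p(\|x\|/\sqrt N)\one$. Here $p(s)$ is $c_N$ plus the truncation of $L(s-1)$ to $[-\frac12,\frac12]$, and $c_N=1+O(1/N)$ is chosen so that $\E\,p(\|g\|/\sqrt N)^2=1$ for $g\sim\mathcal N(0,I_N)$. Then $\kappa^t=1$. Since $f$ is even, $\bar b^t\equiv0$.

Put $\zeta=\|A\one\|/\sqrt N$ and $s_t=\|x^t\|/\sqrt N$. Then $s_1=\zeta$, $s_{t+1}=\zeta\,p(s_t)$, and $\sqrt N(\zeta-1)$ converges in law to $\mathcal N(0,\frac12)$. If $|s_t-1|\le1/(2L)$ for all $t\le T$, then
\[
1/L\ge|s_T-s_{T-1}|=(\zeta L)^{T-2}\,\zeta\,|c_N-1+L(\zeta-1)| .
\]
We may assume that $T=O(\log N)$, so that $\zeta^T\to1$ in probability. Since $L^T/\sqrt N\to\infty$, the right-hand side diverges in probability.
\end{proof}

Thus the third range in \eqref{eq:ranges} is optimal up to $O(\log\log N)$ steps.

\subsection{The number of columns is optimal}

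For fixed $T$ and $u$ and under (O1), Theorem~\ref{thm:sym} gives an error $O(\sigma q)$, while the iterates live on the scale $\sigma\sqrt{Nq}$. So SE holds whenever $q=o(N)$.

Conversely, let $M^0$ consist of the first $q\ge2$ columns of $\sqrt NI_N$. Let $\Phi(X)$ be the norm of the antisymmetric part of the top $q\times q$ block of $X$. Then $\Phi(X^1)=0$, whereas $\E\Phi(Z^1)\ge cq$. The error $\sigma q$ is therefore attained, and SE fails when $q$ is proportional to $N$.

\subsection{The empirical divergence needs regularity}

Theorem~1 of the arXiv version of \cite{GB} is stated for the coefficient \eqref{eq:emp}, with no condition on its regularity. The next example shows that some condition is needed, such as the one in Corollary~\ref{cor} or the consistency required in \cite{BMN}.

\begin{proposition}\label{prop:div}
On the one-loop graph there are $C^\infty$, $2$-Lipschitz non-linearities, depending on $N$, for which all SE limits exist and $\kappa^4\to0$, while the iteration with coefficient \eqref{eq:emp} satisfies $\mathbb P(\|x^4\|\ge\sqrt N/3)\ge1/6$ for large $N$.
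\end{proposition}

\begin{proof}
Let $v$ have rationally independent entries and $\|v\|=\sqrt N$. Take $f^0=f^1=v$, so that $x^1=x^2=z:=Av$.

By Kronecker's theorem and compactness of the torus, there is $R\ge1$ such that every $y\in\R^N$ admits $s\in[0,R]$ with $\min_i\cos(y_i-sv_i)>3/4$. Let $\eps=1/(NR)$. There is then a measurable $g:\R^N\to[0,1]$ such that
\[
\min_i\cos\big((z_i-g(z)v_i/N)/\eps\big)>3/4 .
\]
By approximation in probability, we may take $g$ smooth and compactly supported, with this inequality holding with probability at least $9/10$.

Let $p$ be smooth and $1$-periodic, with $|p'|\le1$ and $p'=1$ on a third of each period. Let $\mathbf e_1$ be the first basis vector, and set
\[
f^2(x)=v+\eta\,g(x)\,p(x_1/\eta)\,\mathbf e_1,\qquad f^3(x)=\big(\eps\sin(x_i/\eps)\big)_i,\qquad f^t=0\ \ (t\ge4).
\]
Let $\eta\to0$ at fixed $N$. Then $f^2$ is eventually $2$-Lipschitz and $f^2\to v$ uniformly. The event $p'(z_1/\eta)=1$ has limiting probability at least $1/3$, and on it $x^3-(z-g(z)v/N)\to0$. So for $\eta=\eta_N$ small enough, $b^3=N^{-1}\sum_i\cos(x_i^3/\eps)\ge1/2$ with probability at least $1/5$.

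Finally, $x^4=Am^3-b^3m^2$, where $\|m^3\|\le N^{-1/2}$ and $\|m^2\|\sim\sqrt N$. The normalized inner products of the $f^t$ converge uniformly, and $\kappa^4\le\eps^2$.
\end{proof}

\subsection{The TAP iteration at low temperature}

Take the one-loop graph, $\varphi(x)=\tanh(\beta x)$ with $\beta>1$, and a balanced vector $m^0\in\{\pm1\}^N$. This is the TAP iteration for the Sherrington--Kirkpatrick model without field. With $Y\sim\mathcal N(0,\beta^2\kappa)$,
\[
0<\kappa\cV'(\kappa)=\E\big[Y\tanh Y\cosh^{-2}Y\big]<\E\tanh^2Y=\cV(\kappa),\qquad \cV'(0)=\beta^2 .
\]
So $\cV$ has a unique positive fixed point, which attracts $(0,\infty)$ and satisfies (S3). Since $\varphi$ is odd and non-linear, the strict Gaussian Poincar\'e inequality gives $\kappa^*<\kappa^*\chi$, that is, $\chi>1$. By Theorem~\ref{thm:long}, SE is valid for $o((N/\log N)^{1/4})$ steps at every $\beta>1$, although the iterates are asymptotically orthogonal to one another.

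\section{Perspectives}\label{sec:persp}

\paragraph{Sharp constants.}
We determine the exponential rate only for rule (O2). Under (O1), the worst-case horizon has order $\log N$, but we do not know the constant.

\paragraph{Longer times.}
We do not claim that the exponents $1/5$, $1/4$ and $1/10$ are optimal. In particular, a nearly linear horizon for $\chi>1$ remains open. Our proof loses there because it controls a $T\times T$ Gram matrix entry by entry.

\paragraph{Other models.}
We have not treated non-linearities with memory, signals correlated with the matrices, or non-Gaussian ensembles.

\appendix

\section{Proof of Theorem \ref{thm:sym}}\label{app:sym}

\subsection{Proof outline and intermediate lemmas}

We write $X^t=Ga^t+\text{residual}$, where $G$ is Gaussian and $a^t$ is an adaptive matrix of coefficients. When the covariance is degenerate, $a^t$ need not be close to any deterministic matrix. It is close to one up to a random rotation, and all our estimates will be uniform over rotations. The Bures distance $\dB$ and the probability lemmas are in Appendix~\ref{app:prob}. Throughout, $d=Tq\le N$.

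\begin{lemma}\label{lem:dec}
Let each $b^t$ be a function of the iterates up to time $t$. On an enlarged probability space there are a matrix $Q\in\R^{N\times d}$ with orthonormal columns, a standard Gaussian $G\in\R^{N\times d}$, a matrix $S$ with $S/\sqrt d\sim\mathrm{GOE}(d)$, and matrices $a^0=0,a^1,\dots,a^T\in\R^{d\times q}$ such that, for $0\le t<T$,
\begin{gather}
M^t=\sqrt NQa^{t+1},\qquad X^{t+1}=Ga^{t+1}+\sqrt NQ\rho^{t+1},\notag\\
\rho^{t+1}=\frac{G^\top M^t}N-a^t(b^t)^\top-\frac{Sa^{t+1}}{\sqrt N}.\label{eq:rho}
\end{gather}
Only the first $tq$ rows of $a^t$ and $\rho^t$ can be non-zero.
\end{lemma}

\begin{proof}
Apply Gram--Schmidt to the columns of $M^0,\dots,M^{T-1}$, in this order. When a column lies in the span already built, choose a new orthogonal unit vector measurably. This gives the columns $\mathbf q_1,\dots,\mathbf q_d$ of $Q$.

Let $H=\sqrt NA$, and let $P_k^\perp$ be the projection orthogonal to $\mathbf q_1,\dots,\mathbf q_k$. The vector $\mathbf q_k$ is a function of $(H\mathbf q_j)_{j<k}$. By Gaussian conditioning \cite{Bol,BM}, given these vectors, $P_{k-1}^\perp H\mathbf q_k$ has law $\mathcal N(0,P_{k-1}^\perp+\mathbf q_k\mathbf q_k^\top)$. Take $S$ independent of $A$, and define the $k$-th column of $G$ by
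\[
g_k=P_k^\perp H\mathbf q_k+\tfrac12(\mathbf q_k^\top H\mathbf q_k+S_{kk})\,\mathbf q_k+\sum_{j<k}S_{jk}\,\mathbf q_j .
\]
Given $(H\mathbf q_j)_{j<k}$ and $(S_{ij})_{i,j<k}$, the vector $g_k$ is standard Gaussian. So $G$ is standard Gaussian.

Taking inner products with each $\mathbf q_j$, and projecting orthogonally to all of them, one checks that
\[
HQ=G+QG^\top Q-QS .
\]
Multiplying by $a^{t+1}$ gives \eqref{eq:rho}. The last claim holds because $H\mathbf q_k-g_k$ lies in the span of $\mathbf q_1,\dots,\mathbf q_k$.
\end{proof}

\begin{lemma}\label{lem:unif}
Let $p\le d\le N$, let $f:\R^{N\times p}\to\R^{N\times p}$ be $L$-Lipschitz, and let $K\succeq0$ satisfy $\|K\|_\op\le s^2$. For $Z\sim\mathcal N(0,K\otimes I_N)$, put $K'=\E f(Z)^\top f(Z)/N$. Suprema below are over $a\in\R^{d\times p}$ with $a^\top a=K$. There is an absolute constant $C$ such that each of the following holds with probability at least $1-4e^{-u}$.
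\begin{enumerate}
\item[(a)] $\sup\sqrt N\,\dB\big(f(Ga)^\top f(Ga)/N,\,K'\big)\le CLs\sqrt{dp+u}$.
\item[(b)] For a given $L_1$-Lipschitz map $B$ with values in $\R$ or $\R^{p\times p}$, $\sup\|B(Ga)-\E B(Z)\|\le CL_1s\sqrt{dp+u}$.
\item[(c)] Assume that $\|K'\|_\op\le s^2$, and let $h(a)=\E[G^\top f(Ga)]/N$. Either $\|G\|_\op>2\sqrt N$, or
\[
\sup\sqrt N\,\big\|G^\top f(Ga)/N-h(a)\big\|\le C(1+L)s\sqrt{dp+u}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $a$ with $a^\top a=K$. Every other admissible matrix is $Oa$ with $O$ orthogonal.

In (a) and (b), the quantity under the supremum is a function of $Ga$, Lipschitz in $G$ with constant $Ls$ and $L_1s$ respectively. Its mean is at most $2Lsp$ by Lemma~\ref{lem:gram}, and at most $L_1sp$ by the Poincar\'e inequality, respectively. Apply Lemma~\ref{lem:rot} and use $p\le\sqrt{dp}$.

For (c), let $\Pi_\alpha$ be the Frobenius projection onto the convex set $\{\|\cdot\|_\op\le\alpha\sqrt N\}$. It is $1$-Lipschitz and commutes with orthogonal multiplications. Set
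\[
J_a(G)=\Pi_2(G)^\top\Pi_s(f(Ga))/N .
\]
This map is $(1+2L)s/\sqrt N$-Lipschitz. We have $J_{Oa}(G)=OJ_a(GO)$ and $h(Oa)=Oh(a)$. Hence $\Phi(G)=\|J_a(G)-h(a)\|$ satisfies
\[
\Phi(GO)=\|J_{Oa}(G)-h(Oa)\|,
\]
and it is invariant under the rotations that fix $a$.

By \eqref{eq:bures}, there is a matrix with Gram matrix $NK'$ at distance $\sqrt N\,\dB(f^\top f/N,K')$ from $f=f(Ga)$. Its operator norm is at most $s\sqrt N$, so
\begin{equation}\label{eq:excess}
\|f-\Pi_sf\|\le\sqrt N\,\dB(f^\top f/N,K').
\end{equation}
Also $\E\|G-\Pi_2G\|\le\sqrt d\;\E(\|G\|_\op-2\sqrt N)_+\le C\sqrt d$. These two bounds and Lemma~\ref{lem:gram} give
\[
\|\E J_a-h(a)\|\le Cs(Lp+\sqrt d)/\sqrt N .
\]
The Poincar\'e inequality, applied to the $dp$ entries of $J_a$, now yields $\E\Phi\le C(1+L)s\sqrt{dp/N}$. Lemma~\ref{lem:rot} then bounds $\sup_O\Phi(GO)$.

Finally, if $\|G\|_\op\le2\sqrt N$, then $\|G^\top f/N-J_a\|\le2\|f-\Pi_sf\|/\sqrt N$. This is bounded uniformly in $a$ by \eqref{eq:excess} and (a).
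\end{proof}

\subsection{Proof of Theorem \ref{thm:sym}}

Put $\eta=\sqrt{r/N}\le1/3$, $\gamma=1+3\eta$ and $\nu=\sigma\sqrt{qr}$. We work on the event
\[
\|G\|_\op\le\gamma\sqrt N,\qquad\|S\|_\op\le4\sqrt r,
\]
which fails with probability at most $3e^{-r}$. We shall use Lemma~\ref{lem:unif} $O(T)$ times, with $u$ replaced by $r$. The total failure probability is $O(Te^{-r})=O(e^{-u})$.

For a set of times $J$, a superscript $J$ denotes horizontal concatenation, and $\kappa^J$ is the covariance of a row of $Z^J$. Thus $\|\kappa^J\|_\op\le|J|\sigma^2$. Define
\[
R_J=\|X^J-Ga^J\|,\qquad D_J=\gamma\sqrt N\,\dB\big((a^J)^\top a^J,\kappa^J\big).
\]
We write $R_t$ and $D_t$ when $J=\{t\}$. Time $0$ only contributes zero columns.

By \eqref{eq:bures}, there is a random $a_*^J$ with Gram matrix $\kappa^J$ and $\|a^J-a_*^J\|=D_J/(\gamma\sqrt N)$. Hence
\begin{equation}\label{eq:close}
\|X^J-Ga_*^J\|\le R_J+D_J .
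\end{equation}
The Gram matrix of $a^{J+1}$ is that of $f^J(X^J)/\sqrt N$. By \eqref{eq:close} and Lemma~\ref{lem:unif}(a),
\begin{equation}\label{eq:D}
D_{J+1}\le\gamma L(R_J+D_J)+C|J|\nu .
\end{equation}
We use this only for singletons and for the shifts of $I$ towards time $0$.

Since $\E[G\mid Ga]=Ga(a^\top a)^+a^\top$, the function $h$ of Lemma~\ref{lem:unif} associated with $f^t$ is
\[
h^t(a)=a\,\bar b^t(a^\top a)^\top .
\]
Moreover, $\|a^{t+1}\|\le\sigma\sqrt q+D_{t+1}/\sqrt N$. So \eqref{eq:rho} gives
\begin{equation}\label{eq:R}
R_{t+1}\le\sqrt N\,\big\|G^\top f^t(X^t)/N-a^t(b^t)^\top\big\|+4\nu+4\eta D_{t+1}.
\end{equation}
We claim that, under either rule,
\begin{equation}\label{eq:claim}
R_t\le C\nu\sum_{j<t}\lambda^j,\qquad t\le T .
\end{equation}

\paragraph{Rule (O1).}
Write $a_*=a_*^{\{t\}}$. The matrix inside the norm in \eqref{eq:R} is the sum of
\begin{gather*}
G^\top\big(f^t(X^t)-f^t(Ga_*)\big)/N,\qquad G^\top f^t(Ga_*)/N-h^t(a_*),\qquad(a_*-a^t)(b^t)^\top,\\
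a_*\big(\bar b^t(\kappa^t)-\E B^t(Z^t)\big)^\top,\qquad a_*\big(\E B^t(Z^t)-B^t(X^t)\big)^\top .
\end{gather*}
By \eqref{eq:close}, Lemma~\ref{lem:unif}(b,c) and (O1), their norms multiplied by $\sqrt N$ are at most
\[
\gamma L(R_t+D_t),\qquad C\nu,\qquad LD_t,\qquad\nu,\qquad\sigma L'(R_t+D_t)+C\nu .
\]
Combine these with \eqref{eq:D}, and use $(1+\sqrt2+4\eta)\gamma L\le(1+\sqrt2)\ell$. We get
\[
R_{t+1}+\sqrt2D_{t+1}\le\lambda\,(R_t+\sqrt2D_t)+C\nu ,
\]
which proves \eqref{eq:claim}.

\paragraph{Rule (O2).}
Now $a^t(b^t)^\top=h^t(a^t)$, so we need Lemma~\ref{lem:unif}(c) at the random covariance $(a^t)^\top a^t$. Let $D_*=C_1\Lambda\nu$, with $C_1\ge1$ to be chosen. The extra assumption of the theorem ensures that $D_*\le\sigma\sqrt N$.

The $\dB$-ball of radius $D_*/\sqrt N$ around $\kappa^t$ is the image, under the $1$-Lipschitz map $a\mapsto a^\top a$, of a Frobenius ball in $\R^{q\times q}$ of the same radius. It therefore has a $(\nu/\sqrt N)$-net with at most $(3C_1\Lambda)^{q^2}$ points. On this ball, Lemma~\ref{lem:unif}(c) applies with $s=(2+L)\sigma$.

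Apply it at each point of the net, with $u$ replaced by $r+q^2\log(3C_1\Lambda)$. The union bound over the net then costs $4e^{-r}$. Note that $\log\Lambda\le CT$, and that $a\mapsto G^\top f^t(Ga)/N-h^t(a)$ is $C$-Lipschitz. We obtain
\[
D_t\le D_*\quad\Longrightarrow\quad\sqrt N\,\big\|G^\top f^t(Ga^t)/N-h^t(a^t)\big\|\le C\nu\sqrt{\log(3C_1)} .
\]
Also, $\eta D_{t+1}\le\nu$ if $D_{t+1}\le D_*$. So there is $\nu'=C_2\nu\sqrt{\log(3C_1)}$, with $C_2$ independent of $C_1$, such that
\[
D_{t+1}\le\ell(R_t+D_t)+\nu',\qquad R_{t+1}\le\ell R_t+\nu',
\]
the second inequality holding whenever $D_t,D_{t+1}\le D_*$. Choose $C_1$ so that $\nu'\le C_1\nu$. By induction,
\[
D_t\le\nu'\sum_{j<t}(j+1)\ell^j\le D_*,\qquad R_t\le\nu'\sum_{j<t}\ell^j .
\]
This proves \eqref{eq:claim}.

\paragraph{Conclusion.}
Insert \eqref{eq:claim} into \eqref{eq:D} along the shifts of $I$, and use $\gamma L\le\lambda$. This gives $R_I+D_I\le C|I|\Lambda\nu$. By \eqref{eq:close} and Lemma~\ref{lem:unif}(b),
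\[
|\Phi(X^I)-\E\Phi(Z^I)|\le R_I+D_I+C|I|\nu\le C|I|\Lambda\nu .\qquad\qed
\]

\subsection{Proof of Corollary \ref{cor}}

Work with the embedded iteration, and write the Onsager coefficient as $B^t(X^t)$. By induction on $t$, the variances $\kappa^t$ are bounded. Choose $R$ such that $\|Z^t\|\le R\sqrt N/2$ with probability $1-e^{-cN}$ for all $t\le T$. Let $\Pi$ be the projection onto the ball of radius $R\sqrt N$.

The maps $\tilde f^t=f^t\circ\Pi$ and $\tilde B^t=B^t\circ\Pi$ satisfy the Lipschitz and boundedness conditions of Theorem~\ref{thm:sym}, with constants independent of $N$. By induction and \eqref{eq:bures}, the SE covariance $\tilde\kappa$ of $\tilde f$ is within $\dB$-distance $O(e^{-c'N})$ of $\kappa$.

Choose $a$ and $\tilde a$ with Gram matrices $\kappa^t$ and $\tilde\kappa^t$, at distance $O(e^{-c'N})$ from each other. Then $\tilde a\,\E\tilde B^t(G\tilde a)^\top-\tilde h^t(\tilde a)$ is exponentially close to $a\,\E B^t(Ga)^\top-h^t(a)$, which is zero. So (O1) holds for large $N$, with a fixed $\sigma$.

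Apply Theorem~\ref{thm:sym} to the functions $\|X^t\|$. With probability tending to one, the truncated iterates stay in the ball, and hence equal the original ones. Apply it again to $\Phi$ composed with $\Pi$ in each argument. This function is $C/\sqrt N$-Lipschitz, and its mean under the truncated SE is exponentially close to $\E\Phi(Z^1,\dots,Z^T)$. \qed

\section{Proof of Theorem \ref{thm:long}}\label{app:long}

\subsection{Proof outline and an intermediate lemma}

We linearize the recursion for the residual $\rho^t$. With the empirical Onsager coefficient, the linearized map sends each past message to a combination of the messages one step earlier. The coefficients are two-time correlations of derivatives. These contract when $\chi<1$. They also contract when $\chi>1$, because the iterates then decorrelate.

Let $(Z_e,Z'_e)$, $e\in E$, be independent Gaussian pairs with variances $\kappa_e,\kappa'_e$ and covariance $c_e$. Put
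\[
F_e(\kappa,\kappa',c)=\delta_e\E\varphi_e(Z)\varphi_e(Z'),
\]
so that $\kappa^{s+1,t+1}=F(\kappa^s,\kappa^t,\kappa^{s,t})$ for $s,t\ge1$. For $e'\to e$, define
\[
P_{ee'}=\delta_e\E\big[\partial_{e'}\varphi_e(Z)\,\partial_{e'}\varphi_e(Z')\big],\qquad
\tilde P_{ee'}=\delta_e\E\big[\partial_{e'}\varphi_e(Z)\,\partial_{\bar e}\varphi_{\bar e'}(Z')\big],
\]
and set the other entries to zero. By Gaussian interpolation, $P=\partial_cF$, and $F$, $P$, $\tilde P$ are Lipschitz on bounded sets of covariances. We write $P^{t,s}$ and $\tilde P^{t,s}$ for their values at $(\kappa^t,\kappa^s,\kappa^{s,t})$.

\begin{lemma}\label{lem:det}
There are $\theta\in(0,1]$, with $\theta<1$ if $\chi\ne1$, a summable sequence $(\alpha_s)$, and two norms on $\R^E$, all independent of $N$, such that in the respective operator norms
\[
\|P^{t,s}\|\le\theta+\alpha_s,\qquad\|\tilde P^{t,s}\|\le\theta+\alpha_s\qquad(1\le s<t).
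\]
If $\chi\le1$, then $W\mathbf x\le\theta\mathbf x$ for some vector $\mathbf x$ with positive entries. If $\chi>1$, then $(\kappa_e^{s,t})_{s,t\le T}\succeq c_0I$ for all $e$ and $T$, with $c_0>0$ fixed.
\end{lemma}

\begin{proof}
For a non-negative matrix $U$, let $U^\sharp_{ee'}=U_{\bar e'\bar e}$, which has the same spectrum as $U$. Suppose that $U\mathbf x\le\theta\mathbf x$ and $U^\sharp\mathbf x'\le\theta\mathbf x'$, with $\mathbf x$ and $\mathbf x'$ positive. By Cauchy--Schwarz, the matrix $(U_{ee'}U^\sharp_{ee'})^{1/2}$ has norm at most $\theta$ for the supremum norm weighted by $(\mathbf x_e\mathbf x'_e)^{1/2}$. Such vectors exist if $\theta>\spr U$. They also exist if $\theta=\spr U$ and $U$ is irreducible.

\paragraph{Case $\chi\le1$.}
Let $W^t$ be the matrix $W$ evaluated at $\kappa^t$. By (S3), $W^t\to W$ exponentially fast. Cauchy--Schwarz gives
\[
|P^{t,s}_{ee'}|\le(W^t_{ee'}W^s_{ee'})^{1/2},\qquad|\tilde P^{t,s}_{ee'}|\le(W^t_{ee'}W^s_{\bar e'\bar e})^{1/2}.
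\]
Apply the preceding remark with $U=W$.

\paragraph{Case $\chi>1$: the lower bound.}
By Mehler's formula, $F(\kappa,\kappa,\cdot)$ is a power series with non-negative coefficients. Let $\mathbf x$ be positive with $W\mathbf x=\chi\mathbf x$. Since $P(\kappa^*,\kappa^*,\kappa^*)=W$, for all small $\eta>0$ and all $\kappa$ close to $\kappa^*$,
\begin{equation}\label{eq:repel}
\cV(\kappa)-F(\kappa,\kappa,\kappa-\eta\mathbf x)\ge\eta\mathbf x .
\end{equation}
Let $\mu_e^1>0$ be a lower bound, independent of $N$, for $\delta_e$ times the empirical variance of $m_e^0$. Define
\[
\mu^{s+1}=\cV(\kappa^s)-F(\kappa^s,\kappa^s,\kappa^s-\mu^s).
\]
We show by induction on $T$ that $(\kappa_e^{s,t})_{s,t\le T}\succeq\diag(\mu_e^s)$ for every $e$. The case $T=1$ is clear. Given the claim for $T$, write the first coordinate of $Z_e^s$ as $\tilde Z_e^s+(\mu_e^s)^{1/2}g_e^s$, where the $g_e^s$ are independent standard Gaussians, independent of $\tilde Z$. For real $z_0,\dots,z_T$, split the second moment into squared mean and variance, and condition on $\tilde Z$. This gives
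\[
\frac1N\E\Big\|z_0m_e^0+\sum_{s=1}^Tz_sf_e^s(Z^s)\Big\|^2
\ge\mu_e^1z_0^2+\delta_e\sum_{s=1}^Tz_s^2\,\E\Var\big(\varphi_e(Z^s)\mid\tilde Z\big)
=\sum_{s=0}^T\mu_e^{s+1}z_s^2 ,
\]
which is the claim for $T+1$.

No $\varphi_e$ is constant, since $W$ is irreducible and non-zero. So every $\mu_e^s$ is positive. The map $\mu^s\mapsto\mu^{s+1}$ is monotone, and \eqref{eq:repel} then gives $\inf_{s,e}\mu_e^s>0$. In particular, for small $\eta$ and large $s$,
\begin{equation}\label{eq:box}
|\kappa^{s,t}|\le\kappa^*-\eta\mathbf x\qquad\text{for all }t>s .
\end{equation}

\paragraph{Case $\chi>1$: contraction.}
Let $H=F(\kappa^*,\kappa^*,\cdot)$. We use the classical convexity argument for multi-type generating functions \cite{Har}.

Let $c\ge0$ be a fixed point of $H$ such that $y=\kappa^*-c$ has positive entries. Then $DH(c)y\le H(\kappa^*)-H(c)=y$, with strict inequality in each coordinate $e$ for which $H_e$ is not affine. Such a coordinate exists, since otherwise $Wy=y$ and $\chi=1$. In the affine coordinates, the rows of $DH(c)$ are those of $W$. By irreducibility of $W$, every row of the substochastic matrix $\diag(y)^{-1}DH(c)\diag(y)$ leads to a row of sum less than one. Hence $\spr DH(c)<1$.

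By \eqref{eq:repel}, the iterates $H^k(\kappa^*-\eta\mathbf x)$ decrease to a fixed point $c'$. The iterates $H^k(0)$ increase to a fixed point $c^*\le c'$. Since $c'-c^*\le DH(c')(c'-c^*)$, we have $c'=c^*$. For $|c|\le\kappa^*-\eta\mathbf x$, positivity of the coefficients gives
\[
|H^k(c)-H^k(0)|\le H^k(\kappa^*-\eta\mathbf x)-H^k(0)\longrightarrow0 .
\]
For fixed $k$, the difference $\kappa^{s+k,t+k}-H^k(\kappa^{s,t})$ tends to zero as $s\to\infty$, uniformly in $t>s$ and in $N$. Together with \eqref{eq:box}, this shows that $\kappa^{s,t}\to c^*$, with the same uniformity.

Thus $P^{t,s}\to U:=DH(c^*)$, and $\spr U<1$. As $c^*\ge0$, the bilinear form $(g,g')\mapsto\E g(Z)g'(Z')$ at $(\kappa^*,\kappa^*,c^*)$ is positive semi-definite. So the limit of $\tilde P^{t,s}$ is bounded entrywise by $(U_{ee'}U^\sharp_{ee'})^{1/2}$. The initial remark concludes the proof, with $\alpha_s=0$ for large $s$.
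\end{proof}

\subsection{Proof of Theorem \ref{thm:long}}

\paragraph{Set-up.}
Apply Lemma~\ref{lem:dec} to the embedding of Section~\ref{sec:red}. Each column of $M^t$ is supported in a single block of rows. Since $T\le\min_vn_v$, the new unit vectors can be chosen in the same block. The decomposition then splits over the edges:
\begin{gather*}
m_e^{t-1}=\sqrt NQ_ea_e^t,\qquad x_e^t=y_e^t+\sqrt NQ_{\bar e}\rho_e^t,\qquad y_e^t=G_ea_e^t,\\
\rho_e^{t+1}=G_{\bar e}^\top m_e^t/N-b_e^ta_{\bar e}^t-S_ea_e^{t+1}/\sqrt N .
\end{gather*}
For $e=(v,w)$, the matrix $Q_e\in\R^{n_v\times T}$ has orthonormal columns, and $S_e$ is a block of $S$. The matrices $G_e\in\R^{n_w\times T}$ are independent and standard Gaussian. The vectors $a_e^t,\rho_e^t\in\R^T$ are supported on their first $t$ coordinates.

Let $\eps=\sqrt{T\log N/N}$. We work on the event where $\|G_e\|_\op\le2\sqrt N$, $\|S\|_\op\le C\eps\sqrt N$, and Lemma~\ref{lem:ulln} holds for the finitely many functions used below. Its probability is at least $1-CN^{-10}$. Set
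\[
(\tau,\Gamma)=\begin{cases}(1,\,1)&\chi<1,\\(1,\,T^{1/2})&\chi>1,\\(T,\,T^{3/2})&\chi=1,\end{cases}
\qquad\omega=C_1\Gamma\eps,\qquad h=2\sqrt{\log(1/\eps)} .
\]
Thus $\tau\omega=C_1\Delta$. The constant $C_1\ge1$ is chosen at the end of the proof, and no implied constant depends on it. Once $C_1$ is fixed, taking $c$ small and $N$ large ensures that
\begin{equation}\label{eq:small}
h\omega^2+\omega\sqrt\eps\le\eps,\qquad\tau^{5/2}\omega\text{ is small},\qquad T\omega\text{ is small if }\chi>1 .
\end{equation}

We prove by induction that $\|\rho^t\|\le\omega$ for all $t\le T$. We have $\|\rho^1\|=O(\eps)$. Assume the bound up to time $t<T$.

\paragraph{Step 1: covariances.}
Let $\hat\kappa_e^{s,j}=\langle a_e^s,a_e^j\rangle$. Replacing $x^s$ by $y^s$ and applying Lemma~\ref{lem:ulln}, we find
\[
\hat\kappa^{s+1,j+1}=F(\hat\kappa^{s,s},\hat\kappa^{j,j},\hat\kappa^{s,j})+O(\omega),\qquad1\le s,j\le t,
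\]
as long as the $a^s$ stay bounded. On the diagonal, this is the recursion $\cV$ with an error $O(\omega)$. By (S3), $\cV$ is a contraction near $\kappa^*$ for a suitable norm. So, by induction, $\hat\kappa^{s,s}=\kappa^s+O(\omega)$ for $s\le t+1$, and the $a^s$ do stay bounded. In the same way, $\hat\kappa^{1,j}=\kappa^{1,j}+O(\omega)$.

Fix a lag $i\ge1$, and let $u_s=\|\hat\kappa^{s,s+i}-\kappa^{s,s+i}\|$ in the first norm of Lemma~\ref{lem:det}. The mean value theorem gives
\[
u_{s+1}\le(\theta+\alpha_s+Cu_s+C\omega)\,u_s+C\omega .
\]
Since $\tau^2\omega$ is small, it follows that
\begin{equation}\label{eq:cov}
\hat\kappa^{s,j}=\kappa^{s,j}+O(\tau\omega),\qquad1\le s,j\le t+1 .
\end{equation}

\paragraph{Step 2: linearization.}
For $\rho\in(\R^T)^E$, put $\xi_e=\sqrt NQ_{\bar e}\rho_e$. For $1\le j\le t$, define
\[
(\cT_j\rho)_e=\frac1N\sum_{e'\to e}\Big[G_{\bar e}^\top\big(\partial_{e'}\varphi_e(y^j)\circ\xi_{e'}\big)-\big\langle\partial_{\bar e}\partial_{e'}\varphi_e(y^j),\xi_{e'}\big\rangle\,a_{\bar e}^j\Big],
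\]
where $\circ$ is the entrywise product. For arbitrary $\xi$, the right-hand side is $O(\|\xi\|/\sqrt N)$. We claim that
\begin{equation}\label{eq:lin}
\rho^{j+1}=\cT_j\rho^j+O(\eps).
\end{equation}
To see this, expand $m_e^j$ and $b_e^j$ around $y^j$, and take the inner product with a unit vector $c\in\R^T$.

The term of order zero is $O(\eps)$, by Lemma~\ref{lem:ulln} and Stein's lemma. The remainder of $b_e^j$ is $O(\omega^2)$. The $i$-th entry of the remainder of $m_e^j$ is $O(\min(\|\xi_i\|,\|\xi_i\|^2))$, where $\xi_i$ collects the $i$-th entries of the $\xi_{e'}$, $e'\to e$. Lemma~\ref{lem:ulln} gives
\[
\frac1N\sum_i\big(|(G_{\bar e}c)_i|-h\big)_+^2=O(\eps),
\]
uniformly in $c$. Splitting $G_{\bar e}c$ at level $h$, we see that this remainder contributes $O(h\omega^2+\omega\sqrt\eps)$. By \eqref{eq:small}, this proves \eqref{eq:lin}.

For $z\in\R^E$, write $z\odot a^s=(z_ea_{\bar e}^s)_e$. Then
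\begin{equation}\label{eq:shift}
\cT_j(z\odot a^{s+1})=(\tilde P^{j,s}z)\odot a^s+O(\tau\omega\|z\|),\qquad0\le s<j,
\end{equation}
where the main term is zero for $s=0$. Indeed, here $\xi_{e'}=z_{e'}m_{\bar e'}^s$. For $s\ge1$, replace $m^s_{\bar e'}$ by $\varphi_{\bar e'}(y^s)$, apply Lemma~\ref{lem:ulln}, and integrate by parts in $G_{\bar e}$. The derivative that falls on $\partial_{e'}\varphi_e(y^j)$ cancels the second term of $\cT_j$. The derivative that falls on $\varphi_{\bar e'}(y^s)$ gives $\tilde P_{ee'}a_{\bar e}^s$, with $\tilde P$ evaluated at $\hat\kappa$. Now use \eqref{eq:cov}. For $s=0$, the vector $m^0$ is deterministic and only the cancellation occurs.

\paragraph{Step 3: the case $\chi>1$.}
By Lemma~\ref{lem:det}, \eqref{eq:cov} and \eqref{eq:small}, each matrix $(\hat\kappa_e^{s,j})_{s,j\le t+1}$ is at least $(c_0/2)I$. Hence $a_e^1,\dots,a_e^j$ form a basis of the first $j$ coordinates. We can therefore write
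\[
\rho^j=\sum_{s\le j}z^{j,s}\odot a^s,\qquad\|z^j\|\le C\|\rho^j\| .
\]
The same norm bound applies to the coefficients of any vector supported on the first $t+1$ coordinates. Equations \eqref{eq:lin} and \eqref{eq:shift} then give
\[
z^{j+1}=\mathcal S_jz^j+O\big(\eps+\omega\sqrt T\,\|z^j\|\big),
\]
where $(\mathcal S_jz)^s=\tilde P^{j,s}z^{s+1}$ for $1\le s<j$, and $(\mathcal S_jz)^s=0$ otherwise.

By Lemma~\ref{lem:det}, a product of $i$ consecutive maps $\mathcal S_j$ has norm at most $C\theta^i$. Since $\omega\sqrt T$ is small, we get $\max_{j\le t+1}\|z^j\|\le C\eps$. Therefore $\|\rho^{t+1}\|\le C\sqrt T\eps=C\Gamma\eps$.

\paragraph{Step 4: the case $\chi\le1$.}
The Gram matrices may now be nearly singular, so we work with the adjoint. For $c\in(\R^T)^E$, let $\pi^s(c)=(\langle a_{\bar e}^s,c_e\rangle)_e\in\R^E$. We have $(\cT_j^\top c)_{e'}=Q_{\bar e'}^\top\zeta_{e'}/\sqrt N$, where
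\[
\zeta_{e'}=\sum_{e:\,e'\to e}\Big[\partial_{e'}\varphi_e(y^j)\circ G_{\bar e}c_e-\pi^j(c)_e\,\partial_{\bar e}\partial_{e'}\varphi_e(y^j)\Big].
\]
Fix $a^j$ and $c$, and let $g$ concatenate the $i$-th rows of the matrices $G_{\bar e}$ in this sum. The $i$-th entry of $\zeta_{e'}$ equals $\langle g,U(g)\rangle-\operatorname{div}U(g)$, where the block $\bar e$ of the vector field $U$ is $\partial_{e'}\varphi_e(y_i^j)\,c_e$. Two integrations by parts give
\[
\E\big(\langle g,U\rangle-\operatorname{div}U\big)^2=\E\|U\|^2+\E\Tr\big((DU)^2\big),
\]
and here $\Tr((DU)^2)=O(\|\pi^j(c)\|^2)$.

Let $\|c\|_{\mathbf x}^2=\sum_e\mathbf x_e\|c_e\|^2$. Apply Lemma~\ref{lem:ulln} to $\|\zeta_{e'}\|^2/N$, and use $W\mathbf x\le\theta\mathbf x$. After enlarging the summable sequence $(\alpha_j)$, we obtain
\begin{equation}\label{eq:adj1}
\|\cT_j^\top c\|_{\mathbf x}^2\le(\theta+\alpha_j+C\omega)\|c\|_{\mathbf x}^2+C\|\pi^j(c)\|^2 .
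\end{equation}
The transpose of \eqref{eq:shift} is
\begin{equation}\label{eq:adj2}
\pi^{s+1}(\cT_j^\top c)=(\tilde P^{j,s})^\top\pi^s(c)+O(\tau\omega\|c\|),\qquad0\le s<j,
\end{equation}
with $\pi^0=0$.

Let $c^{t+1}$ be a unit vector, and set $c^j=\cT_j^\top c^{j+1}$. Iterate \eqref{eq:adj2} until either $c^{t+1}$ or $\pi^0$ is reached. This gives
\[
\|\pi^j(c^{j+1})\|\le C\theta^{t-j}+C\tau\omega\sum_{i=j+2}^{t+1}\theta^{i-j}\|c^i\| .
\]
We insert this into \eqref{eq:adj1} and argue by backward induction on $j$.

If $\chi<1$, fix $\theta_1\in(\sqrt\theta,1)$. Since $\omega$ is small, we get $\|\pi^j(c^{j+1})\|\le C\theta_1^{t-j}$ and $\|c^j\|\le C\theta_1^{t-j}$. If $\chi=1$, then since $T^{5/2}\omega$ is small, we get $\|\pi^j(c^{j+1})\|\le C$ and $\|c^j\|\le C\sqrt T$.

In both cases $\sum_{j\le t}\|\cT_t\cdots\cT_j\|_\op\le C\Gamma$. By \eqref{eq:lin}, $\|\rho^{t+1}\|\le C\Gamma\eps$.

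\paragraph{Conclusion.}
Choosing $C_1$ larger than the constants in Steps 3 and 4 closes the induction. In the empirical average of $\psi$, replacing $x$ by $y$ costs $O(\omega)$. Lemma~\ref{lem:ulln} replaces the average by the Gaussian mean at covariance $\hat\kappa$, at cost $O(\eps)$. That mean is Lipschitz in the covariance, because $\psi$ has bounded second derivatives. So \eqref{eq:cov} gives a total error $O(\tau\omega)=O(\Delta)$. \qed

\section{Definitions and probability lemmas}\label{app:prob}

We use without comment Gaussian concentration, the Gaussian Poincar\'e inequality, Dudley's and Bernstein's inequalities, and the standard bounds on norms of Gaussian matrices; see for instance \cite{Ver}.

The Bures distance between positive semi-definite $p\times p$ matrices is
\[
\dB(K,K')=\min_O\big\|K^{1/2}-OK'^{1/2}\big\|,
\]
the minimum being over orthogonal matrices. It is a metric \cite{BJL}. By polar decomposition, if $U$ has $p$ columns and at least $p$ rows, then
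\begin{equation}\label{eq:bures}
\dB(U^\top U,K)=\min\{\|U-U'\|:U'^\top U'=K\}.
\end{equation}
The same holds when the columns lie in a Hilbert space. In particular,
\[
\dB(\E U^\top U,\E U'^\top U')^2\le\E\|U-U'\|^2 .
\]

\begin{lemma}\label{lem:gram}
Let $g$ be a standard Gaussian vector, and let $U=U(g)\in\R^{N\times p}$ be $L$-Lipschitz in $g$. Then
\[
\E\,\dB(U^\top U,\E U^\top U)^2\le4L^2p^2 .
\]
\end{lemma}

\begin{proof}
Write $|U|=(U^\top U)^{1/2}$ and $K=\E U^\top U$. The Araki--Yamagami inequality \cite{AY} states that $\||U|-|U'|\|\le\sqrt2\,\|U-U'\|$. Applying the Poincar\'e inequality to each entry of $|U|$ gives
\[
v:=\E\big\||U|-\E|U|\big\|^2\le2L^2p^2 .
\]
The matrix $K-(\E|U|)^2=\E(|U|-\E|U|)^2$ is positive semi-definite, with trace $v$. The Powers--St{\o}rmer inequality \cite{PS} states that $\|X-Y\|^2\le\Tr|X^2-Y^2|$ for $X,Y\succeq0$. Hence $\|K^{1/2}-\E|U|\|^2\le v$, and so $\E\||U|-K^{1/2}\|^2\le2v$.
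\end{proof}

The next lemma is in the spirit of Schechtman's increment inequality \cite{Sch}, which concerns a single column.

\begin{lemma}\label{lem:rot}
Let $G\in\R^{N\times d}$ be standard Gaussian, and let $\Phi:\R^{N\times d}\to\R$ be $1$-Lipschitz. Suppose that $\Phi(\,\cdot\,O)=\Phi$ for every orthogonal $O$ that fixes pointwise a given subspace of dimension $p$. Then, with probability at least $1-2e^{-u}$,
\[
\sup_{O\in O(d)}|\Phi(GO)-\E\Phi(G)|\le C\sqrt{dp+u},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
By Gaussian smoothing, we may assume that $\Phi$ is smooth with bounded Hessian. Let $\Omega$ be antisymmetric, and put $\Phi_s(G)=\Phi(Ge^{s\Omega})$. Then
\[
Y:=\Phi(Ge^\Omega)-\Phi(G)=\langle G,U(G)\rangle,\qquad U=\int_0^1\nabla\Phi_s\,\Omega^\top\,ds .
\]
We have $\|U\|\le\|\Omega\|_\op$ and $\|\nabla Y\|\le2$. Moreover $\operatorname{div}U=0$, because Hessians are symmetric. Integration by parts gives, for $\alpha\ge0$,
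\[
\E Ye^{\alpha Y}=\alpha\,\E\langle U,\nabla Y\rangle e^{\alpha Y}\le2\alpha\|\Omega\|_\op\,\E e^{\alpha Y}.
\]
The same holds for $-Y$. Hence $\E e^{\alpha Y}\le\exp(\alpha^2\|\Omega\|_\op)$ for all real $\alpha$.

The value $\Phi(GO)$ depends on $O$ only through its restriction to the given subspace. We view this restriction as a $d\times p$ matrix $\mathsf V$ with orthonormal columns. Suppose that $\eta=\|\mathsf V-\mathsf V'\|_\op$ is smaller than a suitable absolute constant. The orthogonal polar factor of
\[
\mathsf V'\mathsf V^\top+(I-\mathsf V'\mathsf V'^\top)(I-\mathsf V\mathsf V^\top)
\]
maps $\mathsf V$ to $\mathsf V'$ and is within $C\eta$ of the identity. It therefore equals $e^\Omega$ with $\Omega$ antisymmetric and $\|\Omega\|_\op\le C\eta$. The bound above, applied to $\Phi(\,\cdot\,O)$, shows that the increment between $\mathsf V$ and $\mathsf V'$ is subgaussian with parameter $C\sqrt\eta$. For larger $\eta$, this follows from Gaussian concentration.

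The matrices $\mathsf V$ have an $\eta$-net, in operator norm, with at most $(1+2/\eta)^{dp}$ points. Dudley's inequality gives
\[
\E\sup_O|\Phi(GO)-\E\Phi(G)|\le1+C\int_0^2\sqrt{dp\log(1+2/s^2)}\,ds\le C\sqrt{dp}
\]
for $p\ge1$; the case $p=0$ is immediate. The supremum is a $1$-Lipschitz function of $G$, so Gaussian concentration concludes the proof.
\end{proof}

\begin{lemma}\label{lem:ulln}
Fix $K$ and $p$. Let $n\le N$, $D\le KT$ and $\eps=\sqrt{T\log N/N}\le1$. Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in $\R^D$. Let $F_i:\R^p\to\R$ be locally Lipschitz, with $|F_i(z)|+\|\nabla F_i(z)\|\le K(1+\|z\|^2)$. Then, for large $N$, with probability at least $1-N^{-10}$,
\[
\sup_{a\in\R^{D\times p},\ \|a\|\le K}\ \Big|\frac1N\sum_{i=1}^n\big(F_i(a^\top g_i)-\E F_i(a^\top g_i)\big)\Big|\le C(K,p)\,\eps .
\]
\end{lemma}

\begin{proof}
For fixed $a$, the summands are independent and subexponential. Apply Bernstein's inequality and a union bound on an $N^{-2}$-net, which has $e^{O(T\log N)}$ points. With probability $1-e^{-cN}$ we have $\max_i\|g_i\|\le C\sqrt N$, and then the centered average is $CN^{3/2}$-Lipschitz in $a$. Passing from the net to the whole ball therefore costs $CN^{-1/2}\le C\eps$.
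\end{proof}

\end{document}
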